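\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rH}{\mathrm H}
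\newcommand{\rd}{\mathrm d}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Nearly linear bounds for $S$-integral points on affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of $S$-integral points on an affine curve of any genus~$g$ with $n\geq3$ cusps over a number field, with no condition on the Mordell--Weil rank. Put $\chi=2g-2+n$. For rank $O(\chi)$ and boundedly many places and bad fibres, the bound is linear in $\chi$ up to a factor of at most $O(\log(g+2))$. It stays polynomial for rank $O(\chi^2)$ and $O(n)$ places. In the range of the Affine Chabauty method, it replaces the product over the primes in $S$ by a polynomial in~$\chi$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

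\section{Introduction}

Let $Y=X\smallsetminus D$ be a smooth affine curve over $\bQ$ of genus $g$ with $n$ geometric cusps, and let $\cY=\cX\smallsetminus\cD$ be a regular model. The Affine Chabauty method of Leonhardt and L\"udtke \cite{LL25,LL26} applies when the Mordell--Weil rank $r$ and the finite set of primes $S$ satisfy
\begin{equation}\label{eq:chab}
r+\#S<g+\#|D|+n_2(D)-1,
\end{equation}
where $\#|D|$ counts the closed points of $D$ and $n_2(D)$ the pairs of non-real cusps. For a prime $p>2g+n$ outside $S$ and a suitable model at the primes in $S$, it gives \cite[Theorem~C]{LL25}
\begin{equation}\label{eq:LL}
\#\cY(\bZ_S)\leq\bigl(\#\cY_p^{\sm}(\bF_p)+2g-2+n\bigr)\prod_{\ell\in S}\bigl(n_\ell+\#(\cX_\ell^{\sm}\cap\cD)(\bF_\ell)\bigr)\prod_{\ell\notin S\cup\{p\}}n_\ell,
\end{equation}
where $n_\ell$ counts components of the fibre at $\ell$. The products appear because each reduction type is treated separately. If the cusps are rational, the first product is at least $n^{\#S}$, and \eqref{eq:chab} allows this to be as large as $n^{n-2}$.

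In this article we remove the hypothesis \eqref{eq:chab} and count the points of all reduction types together. Logarithmic differentials remain the main tool, but we use their determinants in place of their $p$-adic integrals.

\subsection{Main results}

Let $K$ be a number field and $S$ a finite set of primes of $K$. Let $X/K$ be a smooth, projective, geometrically connected curve with Jacobian $J$, let $D\neq\emptyset$ be a reduced divisor, and put $Y=X\smallsetminus D$. Take any regular projective model $\cX$ over $\cO_{K,S}$, and remove the closure $\cD$ of $D$ to obtain $\cY$. We write
\begin{itemize}
\item $g$ for the genus, $n=\#D(\Kbar)$, and $\chi=2g-2+n$, assumed positive;
\item $r$ for the rank of $J(K)$;
\item $S_\infty$ for the union of $S$ and the archimedean places, and $s=\#S_\infty$;
\item $n_v$, for $v\notin S_\infty$, for the number of components of the fibre of $\cY$ at $v$ that have a smooth rational point;
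\item $b=\sum_{v\notin S_\infty}\max(n_v-1,0)$ and $b_0=\#\{v\notin S_\infty:n_v\geq2\}$.
\end{itemize}
Finally put
\[
\gamma=\min\Bigl\{n,\ 1+\frac{\log(g+1)}{\log(2+n/(g+1))}\Bigr\}.
\]
This number is always $O(\log(g+2))$. It is bounded if $g$ is bounded, if $n$ is bounded, or if $n\geq g^{1+\varepsilon}$ for a fixed $\varepsilon>0$. In the following theorems $C$ is an absolute constant. In particular it does not depend on $K$ or on the curve.

\begin{thmABC}\label{thm:A}
If $n\geq3$, then
\[
\#\cY(\cO_{K,S})\leq\gamma\,\chi\,\Bigl(2s+b+\frac r\chi\Bigr)^{C}\,n^{Cs/n}\,(2\chi)^{C(r+b)/\chi^2}.
\]
\end{thmABC}

For bounded $s$, $b$ and $r/\chi$ this is $O(\gamma\chi)$, and the factor $\chi$ cannot be lowered in general (Example~\ref{ex:linear}). The bound is polynomial in $\chi$ as long as $s=O(n)$ and $r+b=O(\chi^2)$, whereas \eqref{eq:chab} forces $r\leq\chi$. The fibres at primes in $S$ do not enter at all, and the other $n_v$ enter through their sum. With a theorem of Yu, Yuan and Zhou for curves with few cusps, we obtain a statement for every hyperbolic affine curve.

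\begin{thmABC}\label{thm:B}
For all $g$ and $n\geq1$ with $\chi>0$,
\[
\#\cY(\cO_{K,S})\leq(2\chi)^{C(1+(r+s+b_0)/\chi)}.
\]
\end{thmABC}

In the setting of \eqref{eq:LL} the results read as follows.

\begin{thmABC}\label{thm:C}
Let $K=\bQ$ and assume \eqref{eq:chab}. Then
\[
\#\cY(\bZ_S)\leq(2\chi)^C\min\Bigl\{\prod_{\ell\notin S}n_\ell,\ (2\chi)^{Cb_0/\chi}\Bigr\}.
\]
If moreover $n\geq\max(3,\#S+b_0)$, then $\#\cY(\bZ_S)\leq\gamma\,\chi\,(\#S+b_0+2)^C$.
\end{thmABC}

\begin{rem}
Apart from \cite{LL25}, the closest earlier results are these.
\begin{enumerate}[label=(\arabic*)]
\item For $g\geq2$, Yu, Yuan and Zhou \cite[Theorem~1.3]{YYZ} prove
\begin{equation}\label{eq:YYZ}
\#X(K)\leq10^{13}g^8(1+3\log g/g)^r.
\end{equation}
For fixed $g$ this is exponential in $r$ with a fixed base, however many cusps there are. The base in Theorem~\ref{thm:A} is $1+O(\log(2\chi)/\chi^2)$.
\item The uniform Mordell--Lang theorem of Han, Luo and Yu \cite{HLY}, applied in the generalised Jacobian, gives $c(g,n)^{1+r+s}$ points of each reduction type, with an unspecified $c(g,n)$.
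\item Corvaja and Zannier \cite{CZ} bound the number of integral points for $n\geq3$ without reference to $r$, but in terms of the height of the curve.
\item In genus $0$ the prototypes are the linear bound of Bombieri and Schmidt \cite{BS} for $|F(x,y)|=1$ and Evertse's bound $(5\cdot10^6n)^s$ for Thue--Mahler equations \cite{Eve}. For genus $1$ see \cite{Sil,HV}.
\end{enumerate}
\end{rem}

\begin{rem}
One would like Theorem~\ref{thm:A} with $\gamma=1$ and for all $n\geq1$; we do not prove this. The constant $C$ is effective, but we have not computed it, and \eqref{eq:LL} is numerically better for small parameters. For $g\geq2$ and $n\leq g$, Theorem~\ref{thm:B} is just a consequence of \eqref{eq:YYZ}. Unlike Affine Chabauty, our method does not locate the points.
\end{rem}

\subsection{Strategy}

At each place we measure cotangent vectors at a point $P$ by the size of a large embedded disc in $Y$ around $P$. This defines a height $\psi$ for $\Omega^1(D)$ that does not refer to equations. The Faltings--Hriljac formula then gives a map $\xi$ from the integral points to a Hilbert space with
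\[
|\xi(P)-\xi(Q)|^2=\psi(P)+\psi(Q)+2i(P,Q),\qquad i(P,Q)\geq0.
\]
A determinant of logarithmic differentials, together with Bost's lower bound for the Faltings height, shows that $i(P,Q)$ is $O(\psi/\chi)$ on average. No error term involves the height of the curve. So points of comparable height give vectors whose angles are almost right or obtuse.

Each vector has a part close to a space of dimension $r+b+O(s\chi)$, and a part recording how deep the point lies in the annuli of $Y$ at the places in $S_\infty$. We control the first part by bounds for spherical codes. For the second it is enough to look at about $s/\chi$ places, which removes the product over $S$. Finally, the $5\chi$ points of least height provide equations for $Y$ of small height, and Roth's method on the curve limits the heights of the remaining points.

Several ideas are borrowed. The repulsion of points goes back to Mumford \cite{Mum65}; related identities and sphere packing arguments appear in \cite{HV,LSW,YYZ}, and hyperbolic geometry is used in \cite{YYZ}. The determinants follow Bombieri--Pila \cite{BP} and Bost's slope method \cite{Bos}. Using only a fraction of the places is Stewart's idea for Thue equations \cite{Ste}. That three cusps suffice for approximation without the Jacobian is due to Corvaja and Zannier.

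\subsection{Structure of the paper}

Section~\ref{sec:local} contains the local estimates, and Section~\ref{sec:global} sums them over all places. Section~\ref{sec:count} counts points of comparable height. Section~\ref{sec:small} constructs the equations used in Section~\ref{sec:large} to treat large points. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{thm:C} in Section~\ref{sec:appl}.

The letters $C,c$ denote positive absolute constants that may change from line to line, and implied constants are absolute. The absolute value $|\cdot|_v$ on $\bC_v$ extends a standard one of $\bQ$, and $w_v=[K_v:\bQ_v]/[K:\bQ]$. For objects defined over a finite extension of $K$, sums over $v$ run over the places of that extension. We put $\kappa_v=1$ for archimedean $v$ and $\kappa_v=0$ otherwise, and $C_v=C^{\kappa_v}$. The absolute logarithmic Weil height is denoted by $h$.

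\section{Local theory: Discs, tubes and determinants}\label{sec:local}

Fix a place $v$. Let $Y_v\subset X_v$ be the associated Berkovich curves or Riemann surfaces over $\bC_v$.

\subsection{Discs and tubes}

Let $v$ be finite. We use the structure theory in \cite[\S\S3--4]{BPR}. The minimal skeleton $\Gamma_v\subset Y_v$ is the metrised dual graph of the stable model of $(X,D)$, with an infinite leg for each cusp. It has at most $\chi$ vertices and at most $3\chi$ edges and legs. Let $\tau_v\colon Y_v\to\Gamma_v$ be the retraction. No open disc in $Y_v$ meets $\Gamma_v$. The component $B(P)$ of $Y_v\smallsetminus\Gamma_v$ containing $P\in Y(\bC_v)$ is an open unit disc with boundary point $\tau_v(P)$; let $z_P$ be a coordinate on it vanishing at $P$. The preimage of an open edge or leg of length $l\leq\infty$ is called a \emph{tube}. It has a coordinate $z$ that identifies it with $\{0<\sigma<l\}$, where $\sigma=-\log|z|$.

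\begin{lemma}\label{lem:types}
For $v\notin S_\infty$, the map $\tau_v$ is constant on the points of $\cY(\cO_{K,S})$ that reduce to a given component. So it takes at most $n_v$ values on $\cY(\cO_{K,S})$.
\end{lemma}

\begin{proof}
As $\cX$ is regular, sections pass through smooth points. A component with a smooth rational point is geometrically irreducible, so its generic point has a single preimage $\zeta\in Y_v$. The residue disc of a smooth point of the component outside $\cD$ is an open disc in $Y_v$ with boundary point $\zeta$. It misses $\Gamma_v$, so $\tau_v$ is constant on it, with value $\tau_v(\zeta)$ by continuity.
\end{proof}

Now let $v$ be archimedean. Give $Y_v$ its complete hyperbolic metric, of area $2\pi\chi$, and let $\iota(P)$ be the minimum of $1$ and the injectivity radius at $P$. Let $z_P$ map the ball of radius $\iota(P)$ around $P$ biholomorphically onto the unit disc, with $z_P(P)=0$. From now on, distances and areas refer to the \emph{rescaled metric}, whose length element is the hyperbolic one divided by $\iota$. As $\iota$ is $1$-Lipschitz for the hyperbolic metric, $\log\iota$ is $1$-Lipschitz for the rescaled one. The rescaled metric is comparable to $|\rd z_P|$ on $|z_P|\leq1/2$, and a ball of radius $\varepsilon\ll1$ has area $\asymp\varepsilon^2$.

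By the collar theorem \cite[Theorems~4.1.6 and~4.4.6]{Bus}, the thin part $\{\iota<\operatorname{arsinh}1\}$ consists of at most $3\chi$ disjoint rotationally symmetric collars and cusp neighbourhoods. On each, $\iota(P)$ is invariant under rotation and comparable to the hyperbolic length of the orbit of $P$. So the rescaled metric is comparable to $|\rd z/z|$ in the standard conformal coordinate $z$. With $\sigma=-\log|z|$, write the component as $\{-3<\sigma<l+3\}$. If $0<l\leq\infty$, we call $\{0<\sigma<l\}$ a \emph{tube}. The complement of the tubes is the \emph{core}. Within bounded distance of the core we have $\iota\gg1$, so this region has area $O(\chi)$.

At every place, we norm the cotangent line $\Omega_P$ by $\|\rd z_P\|_v=1$. On a tube, $\|\rd z/z\|_v$ lies between $C_v^{-1}$ and $C_v$.

\begin{lemma}\label{lem:koebe}
If $z$ maps a neighbourhood of $P$ in $Y_v$ isomorphically onto an open disc of radius $\epsilon$ with centre $z(P)$, then $\|\rd z\|_v\geq4^{-\kappa_v}\epsilon$ at $P$.
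\end{lemma}

\begin{proof}
For finite $v$ the neighbourhood lies in $B(P)$, and we apply the Schwarz lemma. For archimedean $v$, lift it to the universal covering disc, with coordinate $\tilde z=\tanh(\iota(P)/2)z_P$, and put $a=\epsilon|\rd\tilde z/\rd z|$ at $P$. Then $a\leq1$ by the Schwarz lemma. By Koebe's theorem the covering is injective on $|\tilde z|<a/4$. Together these give $a\leq4\tanh(\iota(P)/2)$.
\end{proof}

\subsection{Energies}

Let $\cH_v$ be the Hilbert space of real functions of finite energy, modulo constants. For finite $v$ these are functions on $\Gamma_v$ with $|\phi|^2=\int(\phi')^2$. For archimedean $v$ they are functions on $X_v$ with $|\phi|^2=\frac1{2\pi}\int|\nabla\phi|^2$. A measure of mass zero that defines a bounded functional is identified with the vector representing it, which is its potential.

Fix a small absolute constant $\rho>0$. Let $\nu_P$ be the Dirac measure at $\tau_v(P)$ if $v$ is finite, and the uniform probability measure on $|z_P|=\rho$ otherwise. We take $\rho$ so small that $\sigma$ varies by less than $1/2$ on any disc $|z_P|\leq\rho$ meeting the closure of a tube. For a given tube, let $\mu_\sigma$ be the Dirac measure at the point $\sigma$ of the edge, respectively the uniform probability measure on the circle at level $\sigma$. By Cauchy--Schwarz, $|\mu_\sigma-\mu_{\sigma'}|^2\leq|\sigma-\sigma'|$.

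\begin{lemma}\label{lem:near}
Let $v$ be archimedean.
\begin{enumerate}
\item If $\dist(P,Q)\ll1$, then $|\nu_P-\nu_Q|^2\ll\dist(P,Q)$.
\item If $P$ lies in the closure of a tube, then $|\nu_P-\mu_{\sigma(P)}|\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the triangle inequality we may assume that $\theta=\dist(P,Q)$ is small. A function on $|z_P|<1$ extends by reflection to the sphere, which doubles its energy. So $|\nu_P-\nu_Q|^2$ is at most twice the logarithmic energy of $\nu_P-\nu_Q$ in the $z_P$-plane. There $\nu_P$ has potential $-\log\max(|z_P|,\rho)$, and $\nu_Q$ has potential $-\log|z_P-z_P(Q)|-\log^+(\rho/|z_Q|)$. These differ by $O(\theta)$, because $|z_Q|=|z_P-z_P(Q)|(1+O(\theta))$ on $|z_P|\leq1/2$.

(b) By (a), $\nu_P$ is within $O(1)$ of each of its rotations, hence of their average. The average is a mixture of measures $\mu_\sigma$ with $|\sigma-\sigma(P)|\leq1/2$.
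\end{proof}

Let $\cB_v\subset\cH_v$ be the space of functions that vanish outside the tubes and depend only on $\sigma$ in each tube. Let $\mu_*$ be the measure $\mu_0$ of one fixed tube, and write
\[
\nu_P-\mu_*=\alpha_v(P)+\beta_v(P),\qquad\alpha_v(P)\in\cB_v^\perp,\quad\beta_v(P)\in\cB_v.
\]
Cut each tube at $\sigma=l/2$ into \emph{half-tubes}; a tube with $l=\infty$ is a single half-tube. The \emph{depth} of a point in a tube is
\[
\dep_v(P)=\max\{0,\ \min(\sigma(P),l-\sigma(P))-2\kappa_v\}.
\]
Points outside the tubes have depth $0$ and are assigned to an arbitrary half-tube.

\begin{prop}\label{prop:tubes}
\leavevmode
\begin{enumerate}
\item We have $\langle\beta_v(P),\beta_v(Q)\rangle\geq0$ and $\frac12\dep_v(P)\leq|\beta_v(P)|^2\leq\dep_v(P)+3\kappa_v$.
\item If $P$ and $Q$ belong to the same half-tube, then
\begin{align*}
\langle\beta_v(P),\beta_v(Q)\rangle&\geq\tfrac12\min(\dep_v(P),\dep_v(Q)),\\
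|\beta_v(P)-\beta_v(Q)|^2&\leq|\dep_v(P)-\dep_v(Q)|+6\kappa_v.
\end{align*}
\item For $0<\varepsilon\leq1$ there is a subspace $E_v\subset\cH_v$ of dimension $O(\chi\varepsilon^{-3})$ with
\[
\dist(\alpha_v(P),E_v)^2\ll\kappa_v\min\{1,\varepsilon(1+\dep_v(P))\}\quad\text{for all }P.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The reproducing kernel $\cG$ of $\cB_v$ equals $\min(\sigma,\sigma')(1-\max(\sigma,\sigma')/l)$ for two points of the same tube, and $0$ otherwise. Hence
\begin{equation}\label{eq:kernel}
\langle\beta_v(P),\beta_v(Q)\rangle=\iint\cG\,\rd\nu_P\,\rd\nu_Q\geq0.
\end{equation}
As $\cG$ is $1$-Lipschitz in $\sigma$ and $\sigma'$, this differs from $\cG(P,Q)$ by at most $\kappa_v$. The kernel is at most $\min(\sigma,l-\sigma,\sigma',l-\sigma')$, and on a half-tube it is at least half of this. Also $\cG(\sigma,\sigma)+\cG(\sigma',\sigma')-2\cG(\sigma,\sigma')\leq|\sigma-\sigma'|$. This gives (a) and (b).

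The measure $\mu_\sigma-(1-\sigma/l)\mu_0-(\sigma/l)\mu_l$ has potential $\cG(\sigma,\cdot)\in\cB_v$; the last term is absent if $l=\infty$. So the projections to $\cB_v^\perp$ of all $\mu_\sigma-\mu_*$ span a space of dimension $O(\chi)$. This proves (c) for finite $v$. By Lemma~\ref{lem:near}(b), it also handles archimedean points of depth greater than $1/\varepsilon$. The other points have an $\varepsilon$-net of size $O(\chi\varepsilon^{-3})$. Adjoin $\alpha_v(Q)$ for all $Q$ in the net and use Lemma~\ref{lem:near}(a).
\end{proof}

\subsection{Local N\'eron functions}

Put $\rho_v=\rho^{\kappa_v}$ and $G_P=\log^+(\rho_v/|z_P|)$, extended by zero. For $P\neq Q$ define
\[
i_v(P,Q)=\tfrac12\Bigl(G_P(Q)+G_Q(P)+\int G_P\,\rd\nu_Q+\int G_Q\,\rd\nu_P\Bigr)\geq0.
\]
For finite $v$ this is $-\log|z_P(Q)|$ if $Q\in B(P)$, and $0$ otherwise. For archimedean $v$ it vanishes unless $\dist(P,Q)\ll\rho$. The two integrals are bounded, so
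\begin{equation}\label{eq:iv}
i_v(P,Q)\leq C+\log^+(1/\dist(P,Q)).
\end{equation}
Let $g_{E,v}$ be the N\'eron function of a divisor $E$ of degree zero. It is defined up to a constant, and normalised to be $-\log|f|_v$ for $E=\operatorname{div}f$.

\begin{lemma}\label{lem:neron}
For $E=P-Q$ we have
\[
\bigl(g_{E,v}+\log|z_P/\rho_v|\bigr)(P)-\bigl(g_{E,v}-\log|z_Q/\rho_v|\bigr)(Q)=|\nu_P-\nu_Q|^2-2i_v(P,Q).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the potential of $\nu_P-\nu_Q$, composed with $\tau_v$ if $v$ is finite. Then $g_{E,v}=G_P-G_Q+\phi$. For archimedean $v$, both sides have the same Laplacian. For finite $v$, this is the splitting of the intersection pairing on a semistable model into its horizontal part and its vertical correction. So the left hand side in the lemma is $\phi(P)-\phi(Q)-G_P(Q)-G_Q(P)$. Moreover
\[
\phi(P)=\int\phi\,\rd\nu_P-\int G_P\,\rd\nu_Q,\qquad\phi(Q)=\int\phi\,\rd\nu_Q+\int G_Q\,\rd\nu_P.
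\]
This is trivial for finite $v$, and is the Poisson--Jensen formula otherwise.
\end{proof}

\subsection{Determinants of logarithmic differentials}

Put $\cL=\Omega^1(D)$, $V=\rH^0(X,\cL)$ and $k=\dim V=g+n-1$, so $\chi/2\leq k\leq\chi+1$. We norm $V\otimes\bC_v$ as follows. For finite $v$ the unit ball is the module of logarithmic dualising differentials on the stable model. For archimedean $v$ we take the $L^2$-norm on the core. The \emph{Faltings norm} on holomorphic differentials is defined by the stable model, respectively by the $L^2$-norm on all of $X_v$. Over $\Kbar$, the residue sequence and a $\bZ$-basis of the divisors of degree zero on $D$ identify $\det V$ with $\det\rH^0(X,\Omega^1)$, up to sign.

\begin{lemma}\label{lem:norms}
\leavevmode
\begin{enumerate}
\item If $\omega\in V\otimes\bC_v$ has norm at most $1$, then $\|\omega(P)\|_v\leq C_v$ for all $P$.
\item The norm on $\det V$ is at most $C_v^\chi$ times the Faltings norm.
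\end{enumerate}
\end{lemma}

\begin{proof}
For finite $v$, (a) holds because the logarithmic dualising sheaf is generated by $\rd z_P$ at smooth unmarked points and by $\rd z/z$ at nodes and cusps. Part (b) holds because the residue sequence is exact on the stable model.

Let $v$ be archimedean. The mean value inequality gives (a) outside the regions $\{-1<\sigma<l+1\}$. The maximum principle for $\omega/(\rd z/z)$ gives it inside them.

For (b), form a graph whose $O(\chi)$ vertices are the cusps and the points of a maximal $1$-separated subset of the core. Join two such points if their distance is at most $3$. For each tube add an edge joining two vertices within distance $1$ of its two boundary circles; if $l=\infty$, one of them is the cusp. The graph is connected. Walking around a spanning tree gives an ordering $a_1,\dots,a_n$ of the cusps and walks from $a_j$ to $a_{j+1}$ of lengths $l_j$, with $\sum l_j\ll\chi$. By Lemma~\ref{lem:near}, the $j$-th walk gives an identity
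\[
\delta_{a_j}-\delta_{a_{j+1}}=\sum_U\pm(\mu_{l}-\mu_{0})_U+\mu,\qquad|\mu|\ll l_j.
\]
Here $U$ runs over the tubes crossed, and $\mu_\infty$ means the Dirac measure at the cusp. Let $\phi$ be the potential of $\mu$, and put $\omega_j=\sum_U\pm\mathbf 1_U\,\rd z/z-2\partial\phi$. Then $\bar\partial\omega_j=2\pi i(\delta_{a_j}-\delta_{a_{j+1}})$ as currents. So $\omega_j$ is a logarithmic differential with residue divisor $a_j-a_{j+1}$. On the core it equals $-2\partial\phi$, so its norm is $O(l_j)$. Wedge the $\omega_j$ with an orthonormal basis for the Faltings norm. The result has Faltings norm $1$, and by Hadamard's inequality its norm is at most $\prod Cl_j\leq C^\chi$.
\end{proof}

Let $\boldsymbol\omega=(\omega_1,\dots,\omega_k)$ be an orthonormal basis of $V\otimes\bC_v$, and put
\[
\Delta_v(P_1,\dots,P_k)=\|\det(\omega_i(P_j))\|_v.
\]

\begin{prop}\label{prop:det}
For distinct points $P_1,\dots,P_k\in Y(\bC_v)$,
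\[
\log\Delta_v(P_1,\dots,P_k)\leq C\kappa_v\chi-c\sum_{j<j'}\bigl(i_v(P_j,P_{j'})+\langle\beta_v(P_j),\beta_v(P_{j'})\rangle\bigr).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:norms}(a), the vector $\boldsymbol\omega(P)$ has length at most $C_v$, in the Euclidean norm for archimedean $v$ and the maximum norm otherwise. We prove the inequality for each of the two summands separately, and then take the mean. Each time we transform the columns and apply Hadamard's inequality.

\emph{The terms $i_v$.} For finite $v$, group the points by the discs $B(P)$. In each group, replace the columns by the successive divided differences of $\boldsymbol\omega/\rd z_P$, which have length at most $1$. This extracts the factor $\exp(-i_v)$ for each pair.

For archimedean $v$, take the discs $|z_Q|<1/16$, with $Q$ in a maximal $c$-separated set. For small $c$ and $\rho$, each pair with $i_v>0$ lies in one of them. Each disc meets $O(1)$ others, so the discs fall into $O(1)$ families of disjoint discs. Choose a family whose discs contain a positive proportion of $\sum i_v$, and group the points by its discs. By Cauchy's formula on $|z_Q|=1/2$, a divided difference of order $m$ has length $O(4^m)$. So $\Delta_v\leq C^k\prod4|z_Q(P_j)-z_Q(P_{j'})|$, the product being over pairs in a common disc. Each factor is at most $1/2$ and is $O(\dist(P_j,P_{j'}))$. By \eqref{eq:iv} it is at most $\exp(-c\,i_v(P_j,P_{j'}))$.

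\emph{The terms $\langle\beta_v,\beta_v\rangle$.} Group the points by the tube that the support of $\nu_P$ meets. Let $P_1,\dots,P_q$ be one group, ordered so that the numbers $u_j=\min(\sigma(P_j),l-\sigma(P_j))+2\kappa_v$ decrease. We have $u_j\geq\kappa_v$, and $\langle\beta_v(P_j),\beta_v(P_{j'})\rangle\leq\min(u_j,u_{j'})$ by \eqref{eq:kernel}. Expand $\boldsymbol\omega/(\rd z/z)$ in a Laurent series on $-2\kappa_v<\sigma<l+2\kappa_v$. The term of exponent $m$ has length at most $C_v\exp(-|m|u_j)$ at $P_j$. In the multilinear expansion of the determinant, only distinct exponents $m_1,\dots,m_q$ contribute, and for these
\[
\sum_j|m_j|u_j\geq\sum_j\lfloor j/2\rfloor u_j\geq\tfrac12\sum_{j<j'}\min(u_j,u_{j'}).
\]
For finite $v$ this suffices. For archimedean $v$, apply it to half of each exponent, and use the other half to sum over the $m_j$ at the cost of a factor $C^q$.
\end{proof}

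\section{Global theory: Almost orthogonal vectors}\label{sec:global}

Until the end of Section~\ref{sec:large} we assume $n\geq3$.

\subsection{The height $\psi$}

For $P\in Y(K)$ and $0\neq\omega\in\Omega_P$ put $\psi_0(P)=-\sum_vw_v\log\|\omega\|_v$. By a theorem of Bost, the stable Faltings height of an abelian variety of dimension $g$ is at least $-Cg$; see \cite[Appendice]{GR} for a proof. So Lemma~\ref{lem:norms}(b) gives
\begin{equation}\label{eq:bost}
\sum_vw_v\log\|\omega_1\wedge\dots\wedge\omega_k\|_v\leq C\chi
\end{equation}
for any basis of $V$. Call $P_1,\dots,P_k\in Y(K)$ a \emph{frame} if $\det(\omega_i(P_j))\neq0$. For a frame, \eqref{eq:bost} and the definition of $\psi_0$ give
\begin{equation}\label{eq:frame}
-\sum_vw_v\log\Delta_v(P_1,\dots,P_k)\leq\sum_j\psi_0(P_j)+C\chi.
\end{equation}

We also need Wronskians. Let a $q$-dimensional space of sections of $\cL^m$ have vanishing orders $o_1<\dots<o_q\leq m\chi$ at $P$, and put $N=\sum(o_j+m)$. For elements $\omega_1,\dots,\omega_q$ of this space and a local coordinate $z$ at $P$, their \emph{Wronskian} is
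\[
\det\bigl(\text{coefficient of }z^{o_j}\text{ in }\omega_i/\rd z^m\bigr)\,\rd z^N\in\Omega_P^{\otimes N}.
\]
Computing in an echelon basis shows that it is independent of $z$ and is non-zero on bases. By Cauchy's estimates for $z=z_P$, its norm is at most $C_v^N$ times the $q$-th power of the supremum of the length of $(\omega_1,\dots,\omega_q)$.

Apply this to orthonormal bases of $V$. With \eqref{eq:bost} we get $-N\psi_0(P)\leq CN+C\chi$, and $N\geq k$. Hence $\psi_0\geq-C$. This statement does not involve $\rho$, so we may shrink $\rho$, once and for all, to ensure that
\[
\psi(P):=\psi_0(P)+\log(1/\rho)\geq100\qquad\text{for all }P\in Y(K).
\]

\subsection{The distance formula}

Fix a non-empty finite set $\cP\subseteq Y(K)$ and an integer $b$ with
\begin{equation}\label{eq:b}
\sum_{v\notin S_\infty}\bigl(\#\tau_v(\cP)-1\bigr)\leq b.
\end{equation}
By Lemma~\ref{lem:types}, subsets of $\cY(\cO_{K,S})$ satisfy this with the $b$ of the introduction.

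Let $\cH$ be the orthogonal sum of $J(K)\otimes\bR$, with the N\'eron--Tate pairing, and of the spaces $\cH_v$, with inner products multiplied by $w_v$. Fix $P_0\in\cP$. For $P\in\cP$ define $\beta(P)=(\beta_v(P))_{v\in S_\infty}$ and
\[
\alpha(P)=\bigl([P-P_0],\ (\alpha_v(P))_{v\in S_\infty},\ (\nu_P-\nu_{P_0})_{v\notin S_\infty}\bigr),\qquad\xi(P)=\alpha(P)+\beta(P).
\]
Every $\alpha(P)$ is orthogonal to every $\beta(Q)$. Put $i(P,Q)=\sum_vw_vi_v(P,Q)$.

\begin{prop}\label{prop:dist}
For $P\neq Q$ in $\cP$ we have $|\xi(P)-\xi(Q)|^2=\psi(P)+\psi(Q)+2i(P,Q)$.
\end{prop}

\begin{proof}
Choose $f\in K(X)$ with a simple zero at $P$ and a simple pole at $Q$, and put $E'=P-Q-\operatorname{div}f$. The Faltings--Hriljac formula \cite{Fal,Hri}, which also fixes our normalisation of the pairing, states that
\[
\sum_vw_v\bigl(g_{E',v}(P)-g_{E',v}(Q)\bigr)=-|[P-Q]|^2.
\]
Now $g_{E',v}=g_{P-Q,v}+\log|f|_v$. By Lemma~\ref{lem:neron}, the term at $v$ is
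\[
|\nu_P-\nu_Q|^2-2i_v(P,Q)+\log(\rho_v\|\rd f(P)\|_v)+\log(\rho_v\|\rd(1/f)(Q)\|_v).
\]
The last two terms sum to $-\psi(P)-\psi(Q)$.
\end{proof}

\subsection{Averaging over frames}

For $P\neq Q$ put $I(P,Q)=i(P,Q)+\langle\beta(P),\beta(Q)\rangle\geq0$. By Proposition~\ref{prop:det} and \eqref{eq:frame}, every frame in $\cP$ satisfies
\begin{equation}\label{eq:I}
\sum_{j<j'}I(P_j,P_{j'})\ll\sum_j\psi(P_j).
\end{equation}

\begin{lemma}\label{lem:average}
Let $A\subseteq\cP$ have $m\geq C\chi$ elements, with $\psi\leq T'$ on $A$. There is a subset $A'$ with $\#A'\gg m$ such that $\sum_{Q\in A'\smallsetminus\{P\}}I(P,Q)\ll mT'/\chi$ for all $P\in A'$.
\end{lemma}

\begin{proof}
Embed $X$ in $\bP^{k-1}$ by $\cL$. A hyperplane contains at most $\chi$ points of $A$, so any linearly independent subset of $A$ extends to a frame in $A$. Let $Z_l$ be the span of $l$ points drawn uniformly and independently from $A$. Let $p_l(P,Q)$ be the probability that $P,Q$ are linearly independent modulo $Z_l$; it decreases with $l$.

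Draw $k$ random points in turn, and keep those outside the span of their predecessors. Given that positions $j<j'$ hold $P$ and $Q$, both are kept with probability at least $p_{j'-2}(P,Q)$. Extend the kept points to a frame and take expectations in \eqref{eq:I}. For $0\leq l\leq k-2$ this gives
\begin{equation}\label{eq:expect}
\binom{l+2}2\frac1{m^2}\sum_{P\neq Q}p_l(P,Q)I(P,Q)\ll\chi T'.
\end{equation}

The expectation of $\#(A\cap Z_l)$ increases with $l$ and is at most $\chi$ for $l\leq k-1$. So for some $l$ with $\lfloor k/2\rfloor-1\leq l\leq k-2$, it increases by at most $4$ from $l$ to $l+1$. Let $q(P,Q)$ be the probability that $Q$ lies in the span of $Z_l$ and $P$, but not in $Z_l$. Then $\sum_{P,Q}q(P,Q)\leq4m$ and
\[
1-p_l(P,Q)\leq\Pr(P\in Z_l)+\Pr(Q\in Z_l)+q(P,Q).
\]
Discard the at most $4\chi$ points with $\Pr(P\in Z_l)>1/4$. The pairs with $q>1/4$ form a graph with at most $16m$ edges, which by Tur\'an's theorem has an independent set of size $\gg m$. On this set $p_l\geq1/4$, so $\sum I(P,Q)\ll m^2T'/\chi$ by \eqref{eq:expect}. Keep the half of its points with the smallest row sums.
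\end{proof}

\begin{prop}\label{prop:orth}
In Lemma~\ref{lem:average}, let $\eta(P)$ be $\alpha(P)$ minus the mean of $\alpha$ over $A'$. For distinct $P,Q\in A'$,
\begin{align}
|\eta(P)|^2+|\beta(P)|^2&=\psi(P)+O(T'/\chi),\label{eq:diag}\\
\langle\eta(P),\eta(Q)\rangle+\langle\beta(P),\beta(Q)\rangle&\leq CT'/\chi.\label{eq:off}
\end{align}
For $0<\varepsilon\leq1$ there is a subspace $E\subset\cH$ such that, for all $P\in A'$,
\begin{equation}\label{eq:E}
\dim E\leq r+b+Cs\chi\varepsilon^{-3},\qquad\dist(\eta(P),E)^2\ll\min(1,\varepsilon T').
\end{equation}
\end{prop}

\begin{proof}
Let $\mathsf M$ be the matrix indexed by $A'$ with diagonal entries $\psi(P)-|\beta(P)|^2$ and other entries $-I(P,Q)$. Proposition~\ref{prop:dist} says that
\[
|\alpha(P)-\alpha(Q)|^2=\mathsf M_{PP}+\mathsf M_{QQ}-2\mathsf M_{PQ}.
\]
So the Gram matrix of the $\eta(P)$ is obtained from $\mathsf M$ by subtracting the row and column means and adding the overall mean. We have $\mathsf M_{PP}\leq T'$. Taking $Q$ with $I(P,Q)\ll T'$ in the last display shows that $\mathsf M_{PP}\geq-CT'$. Hence all these means are $O(T'/\chi)$, which gives \eqref{eq:diag} and \eqref{eq:off}.

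Let $E$ be the sum of $J(K)\otimes\bR$, the spaces $E_v$ for $v\in S_\infty$, and the spans of the $\nu_P-\nu_{P_0}$ for $v\notin S_\infty$. Its dimension is as claimed, by \eqref{eq:b}. Proposition~\ref{prop:tubes}(a) and \eqref{eq:diag} give $\sum_{v\in S_\infty}w_v\dep_v(P)\ll T'$. Proposition~\ref{prop:tubes}(c) now bounds the distance from $E$ of each $\alpha(P)$, and hence of their mean.
\end{proof}

\section{Counting points of comparable height}\label{sec:count}

\subsection{Two combinatorial lemmas}

The first lemma adapts known devices for spherical codes: the trace of a cube, as in spectral graph theory, and the positive definite kernels of Delsarte, Welch and Kabatiansky--Levenshtein \cite{KL}.

\begin{lemma}\label{lem:code}
Let $u_1,\dots,u_m$ be vectors with $|u_j|^2\leq2$ whose projections to a subspace of dimension at most $N$ are unit vectors. Suppose that $\langle u_j,u_{j'}\rangle\leq\vartheta$ for $j\neq j'$, where $0<\vartheta\leq1/10$.
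\begin{enumerate}
\item If $\vartheta\leq cN^{-2/3}$, then $m\ll N$.
\item In all cases, $m\leq\vartheta^{-C(1+\vartheta^2N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf G$ and $\mathsf A$ be the Gram matrices of the vectors and of their projections. Then $\mathsf G-\mathsf A$ is positive semidefinite.

(a) Let $\mathsf J$ be the all-ones matrix. The matrix $\mathsf B=\vartheta\mathsf J+2\,\mathrm{Id}-\mathsf G$ has non-negative entries, so $\tr\mathsf B^3\geq0$. Its largest eigenvalue is at most $2+\vartheta m$, and the others are at most $2$. Its compression to the range of $\mathsf A$ has trace at most $\vartheta m+2N-m$, which is at most $-m/2$ if $m\geq5N$. In that case some $N$ or fewer negative eigenvalues have sum at most $-m/2$. By H\"older's inequality, $m^3/(8N^2)\leq(2+\vartheta m)^3+8m$, which gives (a).

(b) Put $\lambda=2\vartheta$ and $M_l=\sum_{j,j'}(\mathsf A_{jj'})^l\geq0$. The matrix $\mathsf F$ with entries $(\mathsf A_{jj'})^{2l}(\mathsf A_{jj'}+\lambda)^2$ is positive semidefinite and has non-negative entries. Hence
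\[
\sum\mathsf F_{jj'}(\mathsf A_{jj'}-\vartheta)\leq\sum\mathsf F_{jj'}(\mathsf G_{jj'}-\vartheta)\leq3m.
\]
Since $(x+\lambda)^2(x-\vartheta)=x^3+\frac32\lambda x^2-\frac12\lambda^3$, we get
\begin{equation}\label{eq:moments}
\tfrac32\lambda M_{2l+2}-\tfrac12\lambda^3M_{2l}\leq3m.
\end{equation}
Let $L=\lceil4\lambda^2N\rceil$. The entrywise $L$-th power of $\mathsf A$ has trace $m$ and rank at most $\binom{N+L-1}L\leq(3(1+N/L))^L\leq\lambda^{-2L}$. So $M_{2L}\geq\lambda^{2L}m^2$. Take the least $l\geq0$ with $M_{2l+2}\geq\lambda^{2l+2}m^2$. Then $l<L$ and $M_{2l}\leq\lambda^{2l}m^2$, and \eqref{eq:moments} gives $m\leq3\lambda^{-2l-3}$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $1\leq j\leq s$. There are at most $(Cs/j)^{2j}$ vectors $\theta\in\bR_{\geq0}^s$, each with at most $j$ non-zero entries and with $\sum\theta_v\geq0.99j/s$, such that every $x\in\bR_{\geq0}^s$ with $\sum x_v\geq1$ dominates one of them entrywise.
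\end{lemma}

\begin{proof}
Scale $x$ down to have sum $1$. Keep its $j$ largest entries and round them down to multiples of $1/(100s)$. There are at most $\binom sj\binom{100s+j}j$ outcomes.
\end{proof}

\subsection{The count}

A \emph{window} is an interval $[T,2\chi T]$ with $T\geq100$. Put $R=2s+b+r/\chi$.

\begin{prop}\label{prop:window}
The number of $P\in\cP$ with $\psi(P)$ in a given window is at most
\[
M:=\chi R^C(2\chi)^{C(s/\chi+(r+b)/\chi^2)}.
\]
\end{prop}

\begin{proof}
We cover the window by shorter intervals $[T,T']$. Let $A$ be the set of points with $\psi(P)\in[T,T']$. We may assume $\#A\geq C\chi$, and it is enough to bound the set $A'$ of Proposition~\ref{prop:orth}. Sums over $v$ run over $S_\infty$. Let $C_0$ be an absolute constant that is large enough for Cases 2 and~3.

\emph{Case 1: $\chi\leq C_0$.} Take $T'=2T$, and a constant $\varepsilon$ so small that $\dist(\eta(P),E)^2\leq T/100$. The projections of the $\eta(P)$ to $E$ have length $O(\sqrt T)$, so they fall into $C^{\dim E}$ sets of diameter at most $\sqrt T/10$. For each $v$ also record the half-tube of $P$ and the integer $\lfloor10sw_v\dep_v(P)/T\rfloor$. These integers have sum $O(s)$, so there are at most $C^s$ possible records. By Proposition~\ref{prop:tubes}(b), two points with the same data satisfy
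\[
|\xi(P)-\xi(Q)|^2\leq9T/100+T/10+6<2T.
\]
By Proposition~\ref{prop:dist} they are equal. Hence $\#A'\leq C^{r+b+s}$, as required.

In the other two cases we will have $T'\leq\chi^{1/10}T$, and we will choose a threshold $\theta\leq T/4$ and an $\varepsilon$ with $\dist(\eta(P),E)^2\leq\theta/2$. Call $P$ \emph{shallow} if $|\eta(P)|^2\geq\theta$, and \emph{deep} otherwise. For shallow $P$, divide $\eta(P)$ by the length of its projection to $E$. By \eqref{eq:off}, Lemma~\ref{lem:code} applies to these vectors with $\vartheta=CT'/(\chi\theta)$. For deep $P$, \eqref{eq:diag} and Proposition~\ref{prop:tubes}(a) give
\begin{equation}\label{eq:deep}
\sum_vw_v\dep_v(P)\geq|\beta(P)|^2-3\geq T/2.
\end{equation}

\emph{Case 2: $\chi>C_0$ and $R\geq\chi^{1/100}$.} Here factors $\chi^{O(1)}$ are absorbed by $R^C$. Take $T'=2T$, $\theta=T/4$ and a small constant $\varepsilon$. Lemma~\ref{lem:code}(b), with $\vartheta=C/\chi$ and $N=r+b+Cs\chi$, gives the required bound for the shallow points.

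For the deep points, put $j=\lceil C_1s/\chi\rceil\leq s$ with $C_1$ a large constant. Apply Lemma~\ref{lem:top} to $(2w_v\dep_v(P)/T)_v$, and record the half-tubes at the selected places. As $s/j\leq\chi$, this splits the deep points into at most $\chi^{Cj}$ sets. Within one set, $\langle\beta(P),\beta(Q)\rangle\geq jT/(5s)$ by Proposition~\ref{prop:tubes}. For large $C_1$, \eqref{eq:off} gives $\langle\eta(P),\eta(Q)\rangle\leq-T/\chi$ for $P\neq Q$. Since $|\sum\eta(P)|^2\geq0$, the set has at most $\chi+1$ elements.

\emph{Case 3: $\chi>C_0$ and $R<\chi^{1/100}$.} Take $\theta=T/(10s)$, and let $C_2$ be a large constant. Cover the window by $[100,C_2s]$ and by $O(1)$ intervals with $T\geq C_2s$ and $T'=\chi^{1/10}T$. By \eqref{eq:E}, we can take $\varepsilon=c/s^2$ on the first interval and $\varepsilon=1$ on the others. Then $\dim E\ll\chi R^7\leq\chi^{1.07}$ and $\vartheta\ll\chi^{-0.89}$. So Lemma~\ref{lem:code}(a) applies, and there are $O(\chi R^7)$ shallow points.

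By \eqref{eq:deep}, a deep point has $w_v\dep_v(P)\geq T/(2s)$ for some $v$. If two deep points shared this place and the half-tube at it, we would have $\langle\beta(P),\beta(Q)\rangle\geq T/(4s)$, hence $\langle\eta(P),\eta(Q)\rangle\leq-T/(5s)$. This is impossible, as both vectors have squared length less than $T/(10s)$. So there are $O(s\chi)$ deep points.
\end{proof}

\section{Construction of functions of small height}\label{sec:small}

Assume $\#\cP\geq5\chi$. Let $\cP_0$ consist of $5\chi$ points of $\cP$ with the least values of $\psi$, and put $T_0=\max_{\cP_0}\psi$.

A family of real numbers $c_v\geq1$ is \emph{small} if $\sum w_v\log c_v\leq(2\chi)^CT_0$. An algebraic number is small if its absolute values are bounded by a small family. A section of $\cL^m$ over $\Kbar$, with $m\leq(2\chi)^C$, is small if its supremum norms on the sets $Y(\bC_v)$ are so bounded. Sums and products of $(2\chi)^{O(1)}$ small objects are small, and so are inverses of non-zero small numbers. By Cramer's rule, a linear system of size $(2\chi)^{O(1)}$ with small coefficients has a basis of small solutions. We nest these operations only a bounded number of times, so the exponent $C$ stays absolute. We write $H=(2\chi)^CT_0$, with $C$ large enough for all small families that occur.

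\subsection{Small bases}

If $\omega,\omega'\in\Omega_P^{\otimes N}$ have norms at most $c_v$, and $\omega'\neq0$, then the definition of $\psi_0$ gives
\begin{equation}\label{eq:quot}
h(\omega/\omega')\leq\sum_vw_v\log c_v+N\psi(P).
\end{equation}

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item In a family of $(2\chi)^{O(1)}$ small sections of $\cL^m$, each member is a linear combination, with small coefficients, of any maximal independent subfamily.
\item Over $\Kbar$, the spaces $V$ and $\rH^0(X,\Omega^1)$ have bases of small sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients are quotients of Wronskians at a point of $\cP_0$. Apply \eqref{eq:quot}.

(b) Choose a frame $P_1,\dots,P_k$ in $\cP_0$. With the norms $\rho_v\|\cdot\|_v$, the line $\Omega_{P_j}$ has degree $\psi(P_j)>0$. By Minkowski's theorem, a high tensor power has a non-zero element of norm at most $1$ at all places. Taking a root gives $0\neq e_j\in\Omega_{P_j}\otimes\Kbar$ with $\|e_j\|_v\leq C_v$. Let $\omega_j\in V\otimes\Kbar$ have the value $e_j$ at $P_j$ and vanish at the other points of the frame. We have $\Delta_v\leq C_v^\chi$ everywhere, so Cramer's rule bounds the supremum norm of $\omega_j$ by $C_v^\chi/\Delta_v(P_1,\dots,P_k)$. This family is small by \eqref{eq:frame}. For $\rH^0(X,\Omega^1)$, argue in the same way with $g$ points and the Faltings norms.
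\end{proof}

Put $e=\lceil(4g+1)/n\rceil$, $d=en$ and $W=\rH^0(X,\cO(eD))$. Then $eD$ is very ample, and $d\leq3\chi$.

\begin{prop}\label{prop:W}
There are a small section $\omega_*\neq0$ with at most $\chi$ distinct zeros in $Y$, and a $K$-basis of $W$ consisting of functions $f$ for which $f\omega_*$ is a small section.
\end{prop}

We call any $f\in W\otimes\Kbar$ with this property \emph{small}.

\begin{proof}
We first find a basis over $\Kbar$. Suppose $g\geq1$. Let $\omega_1,\dots,\omega_g$ be a small basis of the holomorphic differentials, and put $\omega_*=\omega_1^e$. The $\omega_i$ have no common zero, so over $\Kbar$
\[
\omega_*W=\{\omega\in\rH^0(\cL^e):\omega_i^e\,\omega\in\omega_*\rH^0(\cL^e)\text{ for all }i\}.
\]
Since $\deg\cL\geq2g+1$, the monomials in a small basis of $V$ span $\rH^0(\cL^e)$ \cite{Mum70}. By Lemma~\ref{lem:small}(a), the displayed conditions form a linear system with small coefficients. So $\omega_*W$ has a small basis.

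Suppose $g=0$, so $e=1$. For distinct cusps $a,a'$, let $\omega_{aa'}$ be the differential with residue divisor $a-a'$. It has no zero in $Y$. It is small, since by the proof of Lemma~\ref{lem:norms} it is integral and has archimedean norms $O(\chi)$. The constants and the quotients $\omega_{aa'}/\omega_{aa''}$ span $W$, so we can take $\omega_*=\prod\omega_{aa'}$.

More than $d$ points of $\cP_0$ are not zeros of $\omega_*$. Choose $\dim W$ of them at which evaluation is an isomorphism. The dual basis is defined over $K$. By \eqref{eq:quot}, the values of our first basis at these points are small, so the dual basis is small too.
\end{proof}

Any $(2\chi)^{O(1)}$ hyperplanes in $W\otimes\Kbar$ can be avoided by a combination of this basis with integer coefficients of size $(2\chi)^{O(1)}$. So we can fix a small $t\in W$ with polar divisor $eD$. Put $y=1/t$.

Let $f$ be any small function. It is integral over $\Kbar[t]$, and $f/t$ is regular at the cusps. So its monic minimal polynomial over $\Kbar(t)$ is a polynomial in two variables whose total degree equals its degree in $f$. The coefficients are small, by Lemma~\ref{lem:small}(a) applied to the sections $\omega_*^dt^if^j$ with $i+j\leq d$. Hence there is a small family with
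\begin{equation}\label{eq:growth}
|f|_v\leq c_v\max(1,|t|_v)\quad\text{on }Y(\bC_v).
\end{equation}

\subsection{Discs around cusps and points}

We use the following form of the implicit function theorem. It follows from Rouch\'e's theorem, respectively from Weierstrass preparation, by comparing $F$ with its term $F_U(0,0)U$.

\begin{lemma}\label{lem:implicit}
Let $F\in\bC_v[Z,U]$ have coefficients of absolute value at most $A$, with $F(0,0)=0\neq F_U(0,0)$. Put $\delta=4^{-\kappa_v}|F_U(0,0)|/A$. For $|Z|<\delta^2$, the polynomial $F(Z,\cdot)$ has exactly one root with $|U|<\delta$. This root is simple and depends analytically on $Z$.
\end{lemma}

Fix a small $f\in W$ such that $u=f/t$ takes distinct values $u_a$ at the cusps $a$, and such that each $z_a=u-u_a$ is a local coordinate at $a$.

\begin{prop}\label{prop:cusps}
The function $u$ has degree $d$ over $K(y)$. There are a small family $(c_v)$, indexed by the places of $K$, and radii $\epsilon_v\in[1/c_v,1]$ with the following properties.
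\begin{enumerate}
\item We have $|u|_v\leq c_v\max(1,|y|_v)$.
\item The cusps $a\in D(\bC_v)$ have disjoint neighbourhoods $B_a\subset X_v$ on which $|y|_v<1$, and $z_a$ maps $B_a$ isomorphically onto the open disc of radius $\epsilon_v$.
\item Every point with $|t|_v>c_v$ lies in some $B_a$ and satisfies $(2^{\kappa_v}|z_a|_v/\epsilon_v)^e\leq c_v/|t|_v$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(y,u)$ is unramified at $a$, and $a$ is the only preimage of $(0,u_a)$. So the map is birational onto its image $F(y,u)=0$, which is smooth at $(0,u_a)$, and $F_y(0,u_a)\neq0$. We take $F$ monic in $u$. Then $F$ has small coefficients in $K$, and $F(0,u)=\prod_a(u-u_a)^e$. So the numbers $u_a$, $(u_a-u_{a'})^{-1}$ and $F_y(0,u_a)^{-1}$ are small. They form a Galois stable set, so bounds in terms of their largest absolute value depend only on the place of $K$.

Part (a) is \eqref{eq:growth}. Part (b) is Lemma~\ref{lem:implicit} with $Z=z_a$ and $U=y$, after shrinking the discs to make them disjoint; the graph of the root consists of smooth points and so lifts uniquely to $X_v$. If $|y|\leq1$, then $|F(0,u)|=|F(0,u)-F(y,u)|\leq c_v'|y|$ with $(c_v')$ small. So the nearest root $u_a$ satisfies $|u-u_a|^e\leq c_v''|y|$ with $(c_v'')$ small. After enlarging $c_v$, part (c) follows from this and the uniqueness in Lemma~\ref{lem:implicit}.
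\end{proof}

From now on $(c_v)$ denotes this family. For $P\in Y(K)$ put
\[
h(P)=h(t(P)),\qquad\lambda_v(P)=\log^+\frac{|t(P)|_v}{2^{\kappa_v}c_v},
\]
so that
\begin{equation}\label{eq:lambda}
h(P)-H\leq\sum_vw_v\lambda_v(P)\leq h(P).
\end{equation}

\begin{lemma}\label{lem:lambda}
For finite $v$, the number $\lambda_v(P)$ depends only on $\tau_v(P)$.
\end{lemma}

\begin{proof}
We show that $\lambda_v(P)=\log^+(|t(\tau_v(P))|/c_v)$. If $|t|\leq c_v$ on $B(P)$, both sides vanish. Otherwise $B(P)$ meets some $B_a$. The skeleton joins $a$ to the other cusps, so it contains the boundary point of $B_a$. As $B(P)$ is connected and misses the skeleton, it lies in $B_a$. So $t$ has no zero or pole on $B(P)$, and $|t|$ is constant on its closure.
\end{proof}

Let $\cP_1$ be obtained from $\cP$ by removing $\cP_0$, the zeros of $\omega_*$, and the zeros and ramification points of $t$. Then $\#(\cP\smallsetminus\cP_1)\ll\chi$, and $\psi\geq T_0$ on $\cP_1$.

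\begin{prop}\label{prop:heights}
Let $P\in\cP_1$. For each $v$, the function $t-t(P)$ maps a neighbourhood of $P$ in $Y_v$ isomorphically onto an open disc of radius $\epsilon_v(P)\leq2^{-\kappa_v}|t(P)|_v$, where
\[
-\sum_vw_v\log\epsilon_v(P)\leq(2\chi)^C(h(P)+T_0).
\]
Moreover, $h(P)\leq(2\chi)^C\psi(P)$ and $\psi(P)\leq(2\chi)^C(h(P)+T_0)$.
\end{prop}

\begin{proof}
Choose a small $f\in W$ that separates $P$ from the other points in its fibre under $t$. Then $f(P)$ is a simple root of the characteristic polynomial of $f$ at $t=t(P)$. So $(t,f)$ is birational onto a plane curve with small coefficients, which is smooth at the image of $P$. By \eqref{eq:growth}, $h(f(P))\leq h(P)+H$. Apply Lemma~\ref{lem:implicit} at this point, and shrink the radius to at most $2^{-\kappa_v}|t(P)|_v$. This gives the discs. Lemma~\ref{lem:koebe} then bounds $\psi(P)$, and \eqref{eq:quot} bounds $h(P)$.
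\end{proof}

\section{Points of large height}\label{sec:large}

A \emph{class} is given by a subset $S'\subseteq S_\infty$ and, for $v\in S'$, cusps $a_v\in D(\bC_v)$ and weights $\theta_v>0$. We require that $\Theta=\sum\theta_v$ satisfies
\begin{equation}\label{eq:Theta}
\Theta\geq\max(2.9/n,\ 0.98/s).
\end{equation}
The class consists of those $P\in\cP_1$ with $P\in B_{a_v}$ and $w_v\lambda_v(P)\geq\theta_vh(P)$ for all $v\in S'$.

\subsection{Roth's method on the curve}

We need two standard results. The height of a vector or polynomial is the projective height of its coefficients.

\emph{Siegel's lemma} \cite[\S2.9]{BG}. A homogeneous linear system of height at most $h_0$ over a number field $K'$, with $N$ unknowns and at most $N/2$ equations, has a non-zero solution of height at most $h_0+\frac12\log N+O_{K'}(1)$.

\emph{Roth's lemma} \cite[Lemma~6.3.7]{BG}. Let $F\neq0$ be a polynomial over $\overline\bQ$ with partial degrees at most $d_1,\dots,d_m$, let $\zeta\in\overline\bQ^m$, and let $0<\varsigma\leq1/2$. Suppose that $d_{l+1}/d_l\leq\varsigma$ and $d_lh(\zeta_l)\geq\varsigma^{-1}(h(F)+4md_1)$ for all $l$. Then $F$ has a non-zero Taylor coefficient at $\zeta$ whose multi-index satisfies $\sum o_l/d_l\leq2m\varsigma^{1/2^{m-1}}$.

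\begin{prop}\label{prop:roth}
Let $\log\Lambda=(2s)^C\log(2\chi)$ with $C$ sufficiently large. In each class, the heights $h(P)\geq\Lambda T_0$ lie in $O(\log2s)$ intervals of the form $[x,\Lambda x]$.
\end{prop}

\begin{proof}
Let $m\geq2$ be least with $(2.8/(n\Theta))^m\leq1/(4n)$. By \eqref{eq:Theta}, $m=2$ if $n\geq100s^2$, and $m\ll\log n$ always. So $m\ll\log2s$. It suffices to show that the class contains no points $P_1,\dots,P_m$ whose heights $h_l=h(P_l)$ satisfy $h_1\geq\Lambda T_0$ and $h_{l+1}\geq\Lambda h_l$. Suppose it does. Put $\alpha=1.03/(n\Theta)<1$ and $q_l=\lceil N/h_l\rceil$, and let $N\to\infty$ with everything else fixed.

\emph{Step 1: the auxiliary function.} Let $G$ be a linear combination of the $d^m\prod q_l$ linearly independent functions $\prod_ly_l^{i_l}u_l^{j_l}$ on $X^m$ with $0\leq i_l<q_l$ and $0\leq j_l<d$. For every cusp $a$, we require that the expansion of $G$ at $(a,\dots,a)$ in the coordinates $z_a$ involves only multi-indices $(k_l)$ with
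\begin{equation}\label{eq:index}
\sum_lk_l/q_l\geq\alpha md.
\end{equation}
The number of conditions is $(1+o(1))\,n(\alpha md)^m\prod q_l/m!$. Since $(\alpha m)^m/m!\leq(2.8/(n\Theta))^m$, this is at most half the number of unknowns. By Cauchy's estimates on $B_a^m$, the coefficients of the system are at most $c_v^{2dmq_1}$ at $v$. Siegel's lemma gives $G\neq0$ over the splitting field of $D$ with $h(G)\leq3dmq_1H$.

\emph{Step 2: non-vanishing.} The norm of $G$ under $(y_1,\dots,y_m)$ is a non-zero polynomial $F(y_1,\dots,y_m)$. By Proposition~\ref{prop:cusps}(a), its degree in $y_l$ is at most $d_l=2d^mq_l$. Bounding it on the unit polydisc gives $h(F)\leq d^m(h(G)+o(N))$.

Put $\delta=(2\chi)^{-C_3}$, with $C_3$ to be fixed in Step 3, and define $\varsigma$ by $4md^m\varsigma^{1/2^{m-1}}=\delta$. Then $\log(1/\varsigma)\ll m2^m\log(2\chi)$. So the hypotheses of Roth's lemma hold at $\zeta_l=y(P_l)$ once the constant in $\Lambda$ is large. The quotient $F/G$ is regular at $(P_1,\dots,P_m)$, and both $y-y(P_l)$ and $t-t(P_l)$ are local coordinates at $P_l$. Hence, in the coordinates $t-t(P_l)$, the function $G$ has a Taylor coefficient $G_o\neq0$ with $\sum o_l/q_l\leq\delta$.

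\emph{Step 3: the product formula.} Let $\Pi_v$ be the product of the discs around the $P_l$ from Proposition~\ref{prop:heights}. Then $|G_o|_v\leq\sup_{\Pi_v}|G|\cdot\prod_l\epsilon_v(P_l)^{-o_l}$. Let $A_v$ be the largest absolute value of a coefficient of $G$, multiplied by $c_v^{dm}((2d)^m\prod q_l)^{\kappa_v}$. Thus $\sum w_v\log A_v=h(G)+o(N)$. On $\Pi_v$ we have $|y_l|\leq2^{\kappa_v}|y(P_l)|$, so
\[
\sup_{\Pi_v}|G|\leq A_v\prod_l\bigl(2^{\kappa_v}\max(1,|y(P_l)|_v)\bigr)^{q_l+d}.
\]

At the places above $v\in S'$ there is a better bound. By Proposition~\ref{prop:cusps}(c) and connectedness, the disc around $P_l$ lies in $B_{a_v}$, and on it $|z_{a_v}|\leq2^{-\kappa_v}\epsilon_v\exp(-\lambda_v(P_l)/e)$. A multi-index satisfying \eqref{eq:index} has
\[
w_v\sum_l\frac{k_l\lambda_v(P_l)}e\geq\frac{\theta_vN}e\sum_l\frac{k_l}{q_l}\geq\theta_v\alpha mnN.
\]
So the expansion at $(a_v,\dots,a_v)$ gives $\sup_{\Pi_v}|G|\leq A_v\exp(-\theta_v\alpha mnN/w_v)$.

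As $\Theta\alpha n=1.03$, the product formula for $G_o$ yields
\[
0\leq h(G)+\sum_lq_l(h_l+\log2)+(2\chi)^C\delta N-1.03\,mN+o(N).
\]
The exponent $C$ here comes from Proposition~\ref{prop:heights}, and we fix $C_3$ so that $(2\chi)^C\delta\leq0.01$. For large $\Lambda$ we have $h(G)+\sum q_l\log2\leq0.01\,mN$. Since $\sum q_lh_l=mN+o(N)$, this is a contradiction.
\end{proof}

\subsection{A gap principle at one cusp}

\begin{prop}\label{prop:gap}
Suppose $n\geq34s$, and put $n_0=\lceil2g/e\rceil+16s$ and $p=\lfloor n/n_0\rfloor$. Then $p\geq1$. If $x\geq H$, a class with $\#S'=1$ has at most $16se$ points with $x\leq h(P)\leq2px$.
\end{prop}

\begin{proof}
We have $2g/e<n/2$, so $n_0\leq n$. Suppose there are $q=16se+1$ such points $P_1,\dots,P_q$. Choose disjoint sets $D_1,\dots,D_p$ of $n_0$ geometric cusps each, and put $W_i=\rH^0(X_{\Kbar},\cO(eD_i))$.

The space $W_i$ consists of the $f\in W\otimes\Kbar$ for which $f/t$ vanishes to order at least $e$ at the cusps outside $D_i$. For small $f$, the first $e$ Taylor coefficients of $f/t$ in $z_a$ are small, by \eqref{eq:growth} and Cauchy's estimates. So $W_i$ has a small basis. For $f$ in this basis, \eqref{eq:growth}, the Schwarz lemma for $f/t$ and Proposition~\ref{prop:cusps}(c) give a small family $(c_v')$ with
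\[
|f/t|_v\leq c_v'\ \text{ on }\bigcup_{a\in D_i}B_a,\qquad|f|_v\leq c_v'\ \text{ elsewhere}.
\]

Since $en_0\geq2g+q-1$, the $q$ points impose independent conditions on $W_i$. For each $i$ choose a non-zero $q\times q$ minor of the matrix of values of the basis, and let $\Pi$ be the product of these $p$ minors. At any place, a point lies in $\bigcup_{a\in D_i}B_a$ for at most one $i$. Hence
\[
\log|\Pi|_v\leq\log c_v''+\sum_l\lambda_v(P_l),
\]
with $(c_v'')$ small. At the places above $v\in S'$ all the points lie in $B_{a_v}$. Expand the functions $f$ in powers of $z_{a_v}$, using $f/t$ instead if $a_v\in D_i$. Only distinct exponents contribute to a minor. So each minor gains a factor $\exp(-\binom q2\min_l\lambda_v(P_l)/e)$. As $w_v\lambda_v(P_l)\geq x/(2s)$, the product formula gives
\[
4pqx=p\binom q2\frac x{2se}\leq H+\sum_lh(P_l)\leq x+2pqx,
\]
which is false.
\end{proof}

\section{Bounds on the number of $S$-integral points}\label{sec:bounds}

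By Lemma~\ref{lem:types}, Theorem~\ref{thm:A} is a special case of the following.

\begin{thm}\label{thm:main}
Let $n\geq3$, and let $\cP\subseteq Y(K)$ satisfy \eqref{eq:b}. Then, with $R=2s+b+r/\chi$,
\[
\#\cP\leq\gamma\chi R^Cn^{Cs/n}(2\chi)^{C(r+b)/\chi^2}.
\]
\end{thm}

\begin{proof}
We may assume that $\cP$ is finite with at least $5\chi$ elements, and it suffices to count $\cP_1$. Since $\chi\geq n/3$, we have $\log(2\chi)/\chi\ll(\log n)/n$. So it is enough to prove the bound $\gamma R^Cn^{Cs/n}M$, with $M$ as in Proposition~\ref{prop:window}. Take $\Lambda$ as in Proposition~\ref{prop:roth}, with $\Lambda T_0\geq400H$. We pass between $h$ and $\psi$ by Proposition~\ref{prop:heights}.

\emph{Small points.} If $h(P)\leq\Lambda T_0$, then $T_0\leq\psi(P)\leq(2\chi)^C\Lambda T_0$. This range is covered by $(2s)^C$ windows. From now on let $h(P)>\Lambda T_0$.

\emph{Places outside $S_\infty$.} Take $Q\in\cP_0$ with $\omega_*(Q)\neq0$, so that $h(Q)\leq H$. By Lemma~\ref{lem:lambda}, the places $v\notin S_\infty$ with $\#\tau_v(\cP)=1$ contribute at most $h(Q)$ to $\sum w_v\lambda_v(P)$. There are at most $b$ other places outside $S_\infty$, and at these the functions $w_v\lambda_v$ take at most $2b$ values in total on $\cP$. If these places contribute at least $h(P)/200$, then $x\leq h(P)\leq200bx$ for one of those values $x$. Such points lie in $R^C$ windows. By \eqref{eq:lambda}, all remaining points satisfy
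\[
\sum_{v\in S_\infty}w_v\lambda_v(P)\geq0.99\,h(P).
\]

\emph{Classes.} Apply Lemma~\ref{lem:top} with $j=\lceil3s/n\rceil\leq s$, and record the cusps at the selected places. The remaining points then lie in at most $(Cn(s/j)^2)^j$ classes with $\Theta\geq0.98j/s$, which implies \eqref{eq:Theta}. By Proposition~\ref{prop:roth}, the remaining points in one class lie in $(2s)^C$ windows.

If $n<34s$, then $j\leq37s/n$ and $s/j\leq n$. So there are at most $n^{Cs/n}$ classes, and we are done.

If $n\geq34s$, then $j=1$ and there are $O(ns^2)$ classes. Counting by windows proves the theorem with $n$ in place of $\gamma$. It remains to prove it with $\gamma'=1+\log(g+1)/\log(2+n/(g+1))$ in place of $\gamma$. In Proposition~\ref{prop:gap} we have $n_0\leq16s(g+1)$, so $2+n/(g+1)\leq34sp$. Therefore
\[
\log(2\chi)\ll\gamma'\log\bigl(2+n/(g+1)\bigr)\ll\gamma'\log(2s)\log(2p).
\]
So an interval $[x,\Lambda x]$ is covered by $\gamma'(2s)^C$ intervals $[x',2px']$ with $x'\geq x$. By Propositions~\ref{prop:roth} and~\ref{prop:gap}, each class contains at most $\gamma'e(2s)^C$ of the remaining points. As $en\leq3\chi$, there are at most $\gamma'\chi(2s)^C$ of them in all.
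\end{proof}

\begin{thm}\label{thm:all}
Let $n\geq1$ and $\chi>0$. If $\tau_v$ is constant on $\cP\subseteq Y(K)$ for each $v\notin S_\infty$, then $\#\cP\leq(2\chi)^{C(1+(r+s)/\chi)}$.
\end{thm}

\begin{proof}
If $n\geq\max(3,g)$, then $n\asymp\chi$, and we apply Theorem~\ref{thm:main} with $b=0$ and $R\leq2\chi(1+(r+s)/\chi)$. If $g\geq2$ and $n\leq g$, then $g\asymp\chi$, and we apply \eqref{eq:YYZ}. This leaves $g=1$ and $n\leq2$.

In that case, let $A\subseteq J(K)$ be generated by the differences of points of $\cP$. Then $\cP$ splits into at most $2^{r+2}$ subsets whose differences lie in $2A$. Take one of them, $\cP'$, and choose a point $O\in\cP'$ as the origin of $X$. For each $P\in\cP'$ choose $P'\in A$ with $2P'=P$. These points lie on $Y'=[2]^{-1}Y$, which has genus $1$ and $4n$ cusps.

Let $v\notin S_\infty$ and $\zeta=\tau_v(O)$. The disc $B(O)$ lies in the formal group of $X$ over $\bC_v$, and so is a subgroup. The open discs with boundary point $\zeta$ are its cosets in a larger subgroup. Indeed, this is the group of points with non-singular reduction if $B(O)$ is the whole formal group, and the closed disc of the same radius otherwise. The larger subgroup contains $\cP$, hence $A$. So $P'+B(O)$ is an open disc with boundary point $\zeta$. Doubling maps it into $P+B(O)=B(P)$, so it lies in $Y'_v$. As in Lemma~\ref{lem:types}, all the points $P'$ have the same retraction to the skeleton of $Y'_v$. Theorem~\ref{thm:main} for $Y'$ gives $\#\cP'\leq C^{r+s}$.
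\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Add to $S$ the $b_0$ primes with $n_v\geq2$, and apply Lemma~\ref{lem:types} and Theorem~\ref{thm:all}.
\end{proof}

\section{Application: the Affine Chabauty range}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The residue field of each cusp has an archimedean place, so $\#|D|+n_2(D)\leq n$. Thus \eqref{eq:chab} gives $r+\#S\leq g+n-2\leq\chi$, and Theorem~\ref{thm:B} gives the bound $(2\chi)^{C(1+b_0/\chi)}$. Alternatively, split $\cY(\bZ_S)$ into $\prod_{\ell\notin S}n_\ell$ sets according to the components to which the points reduce outside $S$. Each set has at most $(2\chi)^C$ points by Lemma~\ref{lem:types} and Theorem~\ref{thm:all}.

For the last assertion, add the $b_0$ primes to $S$. Then $b=0$, and $s$ becomes $\#S+b_0+1\leq n+1$ in terms of the original set $S$. In this range $(s/n)\log n\ll\log2s$, so Theorem~\ref{thm:A} gives $\gamma\chi(2s)^C$.
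\end{proof}

We close with two examples that limit further improvements. In both, $\cX=\bP^1$ and $r=b=0$.

\begin{example}\label{ex:linear}
Let $S=\emptyset$, and let $D$ be the zero set of $(x-1)\cdots(x-n)-1$, which is irreducible by a classical observation of Schur. The points $x=1,\dots,n$ are integral. So the factor $\chi$ in Theorem~\ref{thm:A} cannot be replaced by $o(\chi)$.
\end{example}

\begin{example}
Let $D=\{0,1,\dots,n-2,\infty\}$, and let $S$ consist of the first $n-2$ primes. Then \eqref{eq:chab} holds. The right hand side of \eqref{eq:LL} is at least $n^{n-2}$, while Theorem~\ref{thm:C} gives $n^C$.

Let $L\sim n\log n$ be the largest prime in $S$. A reduced fraction $x_1/x_2\notin D$ with $1\leq x_1\leq L$ and $1\leq x_2\leq L/n$ is $S$-integral, because $x_2$ and all $x_1-ix_2$ with $0\leq i\leq n-2$ have absolute value at most $L$. There are $\gg n(\log n)^2$ such fractions. So no bound linear in $\chi$ holds in the whole range \eqref{eq:chab}, and the second bound of Theorem~\ref{thm:C} needs a factor that grows with $\#S$.
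\end{example}

\end{document}
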